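\documentclass[12pt]{article}
\usepackage{amsmath, amssymb, amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Sf}{\mathbb{S}}
\newcommand{\Hy}{\mathbb{H}}
\newcommand{\hess}{\mathrm{Hess}\,}
\newcommand{\tr}{\mathrm{tr}\,}
\newcommand{\adj}{\mathrm{adj}\,}
\def\<{\langle}
\def\>{\rangle}
\def\d{\partial}
\def\be{\begin{equation}}
\def\ee{\end{equation}}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\begin{document}

\title{Compact hypersurfaces of two space forms}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
If a Riemannian manifold of dimension $n\geq 4$ is a hypersurface of two space forms with different curvatures, then both immersions have a principal curvature of multiplicity at least $n-1$. For $n=3$ this is false locally, and the counterexamples form a large class governed by an integrable system. We prove that the higher dimensional conclusion holds for every compact three-manifold whose fundamental group does not contain $\Z^2$. It holds with no topological hypothesis if one of the space forms is Lorentzian, or if the one with smaller curvature is $\R^4$ or $\Hy^4$ and the hypersurface is embedded in it. Neither analyticity nor constancy of multiplicities is assumed. As a consequence, we characterize the compact simply connected hypersurfaces of a Riemannian space form that can be isometrically immersed in one of smaller curvature. We also show that no compact hypersurface of two space forms, whatever its topology, has three distinct principal curvatures at all points.
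\end{abstract}

Let $\Q_s^N(c)$ be the standard model of dimension $N$, constant curvature $c$ and index $s\in\{0,1\}$, that is, Euclidean or Minkowski space if $c=0$ and a connected hyperquadric otherwise. The index is omitted when it is zero, and we put $\epsilon=1-2s$ and $\tilde\epsilon=1-2\tilde s$. Throughout, $M^n$ is a connected Riemannian manifold without boundary, and all immersions are of class $C^\infty$.

This paper is about the global version of the question that Canevari and Tojeiro \cite{ct} call Problem $*$.\vspace{1ex}\\
\emph{Which compact Riemannian manifolds $M^n$, $n\geq 3$, admit isometric immersions $f\colon M^n\to\Q_s^{n+1}(c)$ and $\tilde f\colon M^n\to\Q_{\tilde s}^{n+1}(\tilde c)$ with $c\neq\tilde c$?}\vspace{1ex}

For $n\geq 4$ there is a pointwise obstruction. In the Riemannian case, do Carmo and Dajczer \cite{dcd} proved that the two shape operators have a common eigenspace of dimension at least $n-1$, so that $M^n$ is conformally flat. Dajczer and Tojeiro \cite{dt} then described the solutions locally as intersections of two hypersurfaces of constant curvature. Both results were extended to Lorentzian space forms in \cite{ct}.

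For $n=3$ there is no such obstruction. It is shown in \cite{ct} that the solutions with three distinct principal curvatures correspond locally to the solutions of an integrable system, and a Ribaucour transformation is used there to produce many of them. Apart from certain cones, they are not conformally flat. Thus the global theory of conformally flat hypersurfaces, for which see \cite{dcdm}, \cite{pi} and \cite{jl}, does not apply to them, and we have not found in the literature a global result on the problem in this dimension. Our main theorem says that, for a large class of compact manifolds, these exceptional solutions do not occur even on a small open subset.

\begin{theorem}\label{main}
Let $f\colon M^3\to\Q_s^4(c)$ and $\tilde f\colon M^3\to\Q_{\tilde s}^4(\tilde c)$, $c\neq\tilde c$, be isometric immersions of a compact manifold. Assume that $\pi_1(M^3)$ has no subgroup isomorphic to $\Z^2$. Then at every point the shape operators of $f$ and $\tilde f$ have a common eigenspace of dimension at least two. In particular, $M^3$ is conformally flat.
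\end{theorem}

The hypothesis holds for all connected sums of spherical space forms, hyperbolic manifolds and copies of $\Sf^1\times\Sf^2$. In the next two situations it is automatic.

\begin{corollary}\label{lorentz}
If $s=1$ or $\tilde s=1$, then the conclusion of Theorem \ref{main} holds for every compact $M^3$. In particular, there is no compact solution with $s=0$, $\tilde s=1$ and $c>\tilde c$.
\end{corollary}

\begin{theorem}\label{embedded}
Let $\tilde f\colon M^3\to\Q^4(\tilde c)$ be a compact embedded hypersurface. If $\tilde c>0$, assume that it lies in an open hemisphere. If $M^3$ admits an isometric immersion into $\Q^4(c)$ for some $c>\tilde c$, then $M^3$ is diffeomorphic to $\Sf^3$ or to a connected sum of copies of $\Sf^1\times\Sf^2$, and the conclusion of Theorem \ref{main} holds.
\end{theorem}

For instance, a compact embedded hypersurface of $\R^4$ that has three distinct principal curvatures at a single point cannot be isometrically immersed in any round four-sphere.

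In the simply connected Riemannian case the necessary condition is also sufficient, and we obtain a complete answer. The implication $(iii)\Rightarrow(ii)$ below is the three-dimensional analogue of Theorem 2 in \cite{ct}, but the multiplicity is now allowed to vary.

\begin{theorem}\label{class}
For a compact simply connected hypersurface $f\colon M^3\to\Q^4(c)$ the following are equivalent:
\begin{itemize}
\item[$(i)$] $M^3$ admits an isometric immersion into $\Q^4(\tilde c)$ for some $\tilde c<c$;
\item[$(ii)$] $M^3$ admits an isometric immersion into $\Q^4(\tilde c)$ for every $\tilde c<c$;
\item[$(iii)$] at each point, $f$ has a principal curvature $\lambda$ of multiplicity at least two.
\end{itemize}
In this case the immersion into $\Q^4(\tilde c)$ is unique up to congruence. Its shape operator is given in terms of the shape operator $A$ of $f$ by
\be\label{formula}
\tilde A=\pm\frac{(c-\tilde c)I+\lambda A}{\sqrt{c-\tilde c+\lambda^2}}.
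\ee
\end{theorem}

Our last result makes no topological assumption. It shows that the class of hypersurfaces characterized in Theorem 6 of \cite{ct} has no compact member.

\begin{theorem}\label{distinct}
Let $f\colon M^3\to\Q_s^4(c)$ and $\tilde f\colon M^3\to\Q_{\tilde s}^4(\tilde c)$, $c\neq\tilde c$, be isometric immersions of a compact manifold. Then each of them has a multiple principal curvature at some point.
\end{theorem}

One case remains open. We do not know whether the hypothesis on $\pi_1(M^3)$ in Theorem \ref{main} can be dropped when both space forms are Riemannian and Theorem \ref{embedded} does not apply.\vspace{1ex}

To prove Theorem \ref{main} we study the open set $U$ where its conclusion fails. This set carries distinguished principal coordinates, as was shown in \cite{ct} by the method of Moore \cite{mo}. The difficulty is that they degenerate along the boundary of $U$, on whose structure we have no control. We prove that almost every coordinate line is nevertheless complete and that, in the Riemannian case, $U$ contains arbitrarily large coordinate squares. Next we use a one-parameter family of flat connections defined on all of $M^3$. Its growth for large values of the parameter shows that those lines and squares cannot be shortcut in the universal cover, which is impossible if the cover is Gromov hyperbolic. Families of connections of this kind are standard in the theory of submanifolds of constant curvature; see Ferus and Pedit \cite{fp}. The completeness of the lines rests on the integrability of derivatives of roots of smooth functions, a fact due to Colombini, Jannelli and Spagnolo \cite{cjs}.

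\section{The generic set}

Let $f$ and $\tilde f$ be as in Theorem \ref{distinct}, and set $C=c-\tilde c\neq 0$. After passing to a finite cover, we assume that $M^3$ is orientable and that the shape operators $A$ of $f$ and $\tilde A$ of $\tilde f$ are globally defined. The letter $L$ denotes positive constants that depend only on $M^3$, $f$ and $\tilde f$, and may change from line to line.

The Gauss equations are
\be\label{gauss}
R(X,Y)=c\,X\wedge Y+\epsilon AX\wedge AY=\tilde c\,X\wedge Y+\tilde\epsilon\tilde AX\wedge\tilde AY,
\ee
where $(X\wedge Y)Z=\<Y,Z\>X-\<X,Z\>Y$. Consider the $\R^3$-valued form
$$
\alpha(X,Y)=(\<X,Y\>,\<AX,Y\>,\<\tilde AX,Y\>).
$$
By the Codazzi equations, $\nabla\alpha$ is totally symmetric. We use two symmetric bilinear forms on $\R^3$, namely
$$
Q(x,y)=Cx_1y_1+\epsilon x_2y_2-\tilde\epsilon x_3y_3\quad\mbox{and}\quad K(x,y)=c\,x_1y_1+\epsilon x_2y_2.
$$

\begin{lemma}\label{algebra}
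At each point there is an orthonormal basis $e_1,e_2,e_3$ that diagonalizes $A$ and $\tilde A$. Write $\eta_i=\alpha(e_i,e_i)=(1,\lambda_i,\mu_i)$ and $b_i=Q(\eta_i,\eta_i)$. Then:
\begin{itemize}
\item[$(i)$] $Q(\eta_i,\eta_j)=0$ for $i\neq j$;
\item[$(ii)$] the function $\sigma=|b_1b_2b_3|$ is smooth on $M^3$, and it vanishes exactly where two of the vectors $\eta_i$ coincide;
\item[$(iii)$] where $\sigma>0$, the $\eta_i$ form a basis of $\R^3$, and
\be\label{sum}
\frac1{b_1}+\frac1{b_2}+\frac1{b_3}=\frac1C,\qquad \frac{\sigma}{|b_i|}\leq L\sigma^{1/2}.
\ee
\end{itemize}
\end{lemma}
\begin{proof}
By means of the Hodge star, (\ref{gauss}) gives $CI+\epsilon\,\adj A=\tilde\epsilon\,\adj\tilde A$. The adjugate of a singular matrix has rank at most one, so $A$ or $\tilde A$ is invertible. If, say, $A$ is, then $\tilde A$ commutes with $\adj A=(\det A)A^{-1}$, and hence with $A$. This yields the basis, and $(i)$ is (\ref{gauss}).

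The $b_i$ are the eigenvalues of $CI+\epsilon A^2-\tilde\epsilon\tilde A^2$, so their product is smooth. It equals $\det Q\cdot\det(\eta_1,\eta_2,\eta_3)^2$. Hence it does not change sign, and it vanishes if and only if the $\eta_i$ are linearly dependent. Suppose they were dependent and pairwise distinct. Since their first coordinates are equal, any two of them would span the same plane. This plane would be totally isotropic by $(i)$, which is impossible because $Q$ is nondegenerate. This proves $(ii)$.

The vector $w=(1,0,0)$ satisfies $Q(w,\eta_i)=C=Q(w,w)$. Expanding it in the orthogonal basis $\eta_1,\eta_2,\eta_3$ gives the identity in (\ref{sum}). Let $\beta_1\leq\beta_2\leq\beta_3\leq L$ be the numbers $|b_i|$ in increasing order. The identity implies $1/\beta_1\leq 1/|C|+2/\beta_2\leq L/\beta_2$. Therefore $(\sigma/|b_i|)^2\leq\beta_2^2\beta_3^2\leq L\beta_1\beta_2\beta_3$.
\end{proof}

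We call $U=\{\sigma>0\}$ the \emph{generic set}. The first assertion of Theorem \ref{main} is that $U$ is empty. Since the $\eta_i$ are distinct on $U$, the ordered bases given by Lemma \ref{algebra} at points of $U$ form a finite cover $\hat U$ of $U$, possibly disconnected. We give it the lifted metric. On $\hat U$ the $e_i$ and $\eta_i$ are globally defined and smooth, and the sets $\{\sigma\geq\delta\}$, $\delta>0$, are compact. For $i\neq j$ put
$$
v_i=|b_i|^{-1/2},\quad \d_i=v_ie_i,\quad \xi_i=v_i\eta_i,\quad \Gamma_{ij}=\<\nabla_{e_j}e_i,e_j\>,\quad h_{ij}=v_j\Gamma_{ij}.
$$
The next lemma is a form of Theorem 6 in \cite{ct} that allows the principal curvatures of each immersion to cross.

\begin{lemma}\label{coord}
The vector fields $\d_1,\d_2,\d_3$ commute, and for $i\neq j$ we have
\be\label{codazzi}
\nabla_{e_j}e_i=\Gamma_{ij}e_j,\qquad e_i(\eta_j)=\Gamma_{ij}(\eta_i-\eta_j),\qquad e_i(\log v_j)=\Gamma_{ij}.
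\ee
\end{lemma}
\begin{proof}
The symmetry of $\nabla\alpha$ gives the second formula and, for distinct $i,j,k$,
$$
\<\nabla_{e_i}e_j,e_k\>(\eta_j-\eta_k)=\<\nabla_{e_j}e_i,e_k\>(\eta_i-\eta_k).
$$
Both sides vanish by linear independence, and the first formula follows. The second one implies $e_i(b_j)=-2\Gamma_{ij}b_j$, which is the third. Finally, $[e_i,e_j]=\Gamma_{ji}e_i-\Gamma_{ij}e_j$, hence $[\d_i,\d_j]=0$.
\end{proof}

Thus, locally, the $\d_i$ are the coordinate vector fields of coordinates $u_1,u_2,u_3$ in which the metric is $\sum v_i^2du_i^2$. By (\ref{codazzi}) and the classical formulas for the curvature in orthogonal coordinates, for distinct $i,j,k$ we have
\be\label{lame}
\begin{array}{c}
\d_i\xi_j=h_{ij}\xi_i,\qquad \d_ih_{jk}=h_{ji}h_{ik},\vspace{1ex}\\
\d_ih_{ij}+\d_jh_{ji}+h_{ki}h_{kj}+K(\xi_i,\xi_j)=0.
\end{array}
\ee
The measure
$$
dm=\sigma^{1/2}\,dV=|du_1\,du_2\,du_3|
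$$
on $\hat U$ is finite, and it is preserved by the local flow $\phi_i^t$ of each $\d_i$. By (\ref{sum}),
\be\label{vdm}
v_i\,dm\leq L\sigma^{1/4}\,dV.
\ee

\section{Completeness of the coordinate lines}

The following fact is a special case of the lemma on roots in \cite{cjs}. We include a short proof.

\begin{lemma}\label{roots}
Any smooth function $\sigma\geq0$ on a compact Riemannian manifold satisfies $\int_{\{\sigma>0\}}\sigma^{-3/4}|\nabla\sigma|\,dV<\infty$.
\end{lemma}
\begin{proof}
By Fubini's theorem in finitely many charts, it suffices to bound $\int\sigma^{-3/4}|\sigma'|$ for a function on $[0,1]$ in terms of its $C^5$ norm. Given $0<\delta\leq1$, divide $[0,1]$ into at most $2\delta^{-1/5}$ intervals of length $\ell\leq\delta^{1/5}$. On each such interval $J$, a Taylor polynomial $P$ of degree four satisfies $|\sigma-P|\leq L\delta$ and $|\sigma'-P'|\leq L\ell^4$. Since $P$ is monotone on each of at most four subintervals,
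$$
\int_{J\cap\{\sigma\leq\delta\}}|\sigma'|\leq\int_{J\cap\{|P|\leq (L+1)\delta\}}|P'|+L\ell^5\leq (9L+8)\delta.
$$
Hence $\int_{\{\sigma\leq\delta\}}|\sigma'|\leq L\delta^{4/5}$. As $4/5>3/4$, we may sum over the sets $\{2^{-k-1}<\sigma\leq2^{-k}\}$.
\end{proof}

\begin{proposition}\label{lines}
For almost every $p\in\hat U$, the integral curve of $\d_i$ through $p$ is defined for all time.
\end{proposition}
\begin{proof}
By (\ref{vdm}) and Lemma \ref{roots}, the function $G=|\d_i\log\sigma|$ is integrable with respect to $m$. Fix $T>0$, and let $T(p)$ be the forward existence time of the integral curve through $p$. Since $\phi_i^t$ is injective and preserves $m$ on its domain,
$$
\int_{\hat U}\int_0^{\min\{T,T(p)\}}G(\phi_i^tp)\,dt\,dm(p)\leq T\int_{\hat U}G\,dm<\infty.
$$
So, for almost every $p$, the function $\log\sigma$ is bounded along the curve up to time $\min\{T,T(p)\}$. The curve then stays in a compact subset of $\hat U$, and therefore $T(p)>T$. Negative times are handled in the same way.
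\end{proof}

\section{A family of flat connections}

Given a symmetric bilinear form $P$ on $\R^3$ and $\zeta\in\R^3$, define $A_{P\zeta}$ by $\<A_{P\zeta}X,Y\>=P(\zeta,\alpha(X,Y))$. This is a linear combination of $I$, $A$ and $\tilde A$. For $t\geq1$ and $\iota=\pm1$, set $P_t=\iota tQ+t^{-1}K$, and define a connection on $E=TM\oplus\R^3$ by
$$
D^t_X(Y,\zeta)=\big(\nabla_XY-A_{P_t\zeta}X,\;X(\zeta)+t\,\alpha(X,Y)\big).
$$
It is smooth on all of $M^3$, not only on $U$.

\begin{lemma}\label{flat}
The connection $D^t$ is flat.
\end{lemma}
\begin{proof}
The curvature $R^t(X,Y)$ sends $(Z,0)$ to the vector with components
$$
R(X,Y)Z-tA_{P_t\alpha(Y,Z)}X+tA_{P_t\alpha(X,Z)}Y
$$
and $t(\nabla_X\alpha)(Y,Z)-t(\nabla_Y\alpha)(X,Z)$. The second one vanishes by the Codazzi equations. In the first, $tP_t=K+\iota t^2Q$. The terms with $K$ cancel $R(X,Y)Z$ by the first equality in (\ref{gauss}), and those with $Q$ add up to zero by the second.

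For constant $\zeta$ and $B=A_{P_t\zeta}$, the components of $R^t(X,Y)(0,\zeta)$ are
$$
(\nabla_YB)X-(\nabla_XB)Y\quad\mbox{and}\quad t\,\alpha(Y,BX)-t\,\alpha(X,BY).
$$
They vanish because $B$ is a Codazzi tensor that commutes with $A$ and $\tilde A$.
\end{proof}

Let $\tilde M$ be the Riemannian universal cover of $M^3$.

\begin{proposition}\label{expand}
Let $\gamma\colon[0,1]\to\hat U$ be an integral curve of $a_1\d_1+a_2\d_2+a_3\d_3$, where the $a_i$ are constants. Project it to $M^3$, lift it to $\tilde M$, and let $r$ be the distance between the endpoints of the lift. Then
$$
\max_i|a_i|\leq Lr,
$$
where $L$ does not depend on $\gamma$.
\end{proposition}
\begin{proof}
Let $\Pi_t$ be the parallel transport of $D^t$ along $\gamma$. We measure it with the direct sum of the metric of $M^3$ and the Euclidean metric of $\R^3$. This metric is preserved by the connection $D^0=\nabla\oplus d$, and $|D^t-D^0|\leq Lt$ on $M^3$. By Lemma \ref{flat}, $\Pi_t$ is also the parallel transport along a curve of length $r$. Hence
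\be\label{upper}
\|\Pi_t\|\leq e^{Ltr}.
\ee

For a lower bound, let $a=|a_j|=\max_i|a_i|>0$. Let $\delta_i$ be the sign of $b_i$ along $\gamma$, and choose $\iota=-\delta_j$. The coefficient of $t$ in $D^t_{\gamma'}$ is the endomorphism $\Phi(Y,\zeta)=(-\iota A_{Q\zeta}\gamma',\alpha(\gamma',Y))$, and
$$
\Phi(e_i,0)=a_i(0,\xi_i),\qquad\Phi(0,\xi_i)=-\iota\delta_ia_i(e_i,0).
$$
Thus, in the frame $(e_i,0),(0,\xi_i)$, $1\leq i\leq3$, parallel sections along $\gamma$ are the solutions of
$$
y'=(t\Lambda+B_t)y.
$$
Here $|B_t|\leq b$, with $b$ depending on $\gamma$ but not on $t$, and $\Lambda$ is a constant matrix made of $2\times2$ blocks. Each block is either symmetric with eigenvalues $\pm a_i$ or skew-symmetric, and the $j$th block is symmetric.

Write $y=y_++y_-$, with $y_+$ in the eigenspace of $\Lambda$ for the eigenvalue $a$ and $y_-$ in its orthogonal complement. The latter is invariant, and on it $\<\Lambda y_-,y_-\>\leq a'|y_-|^2$ for some $a'<a$. Then
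$$
\tfrac12(|y_+|^2)'\geq ta|y_+|^2-b|y||y_+|,\qquad \tfrac12(|y_-|^2)'\leq ta'|y_-|^2+b|y||y_-|.
$$
If $t(a-a')>4b$, a nonzero solution with $y_-(0)=0$ cannot leave the cone $|y_+|\geq|y_-|$. Therefore $|y_+(1)|\geq e^{ta-2b}|y_+(0)|$. As the frame does not depend on $t$, we get $\log\|\Pi_t\|\geq ta-O(1)$ as $t\to\infty$. Comparison with (\ref{upper}) gives $a\leq Lr$.
\end{proof}

\section{Large coordinate squares}

In this section both space forms are Riemannian and $C>0$. Then $Q$ has index one, so exactly one of the $b_i$ is negative on $U$. We replace $\hat U$ by the union of its components on which $b_1,b_2>0>b_3$. By (\ref{sum}), and since $v_3$ is bounded away from zero,
\be\label{vs}
v_1^2+v_2^2=v_3^2+1/C\leq Lv_3^2.
\ee

Completeness of almost all integral curves does not force two commuting vector fields to have commuting flows, as the conical points of a translation surface show. We will prove that the flows of $\d_1$ and $\d_2$ do commute almost everywhere. The main point is to keep away from the common umbilical points of $f$ and $\tilde f$.

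Let $\alpha^0$ be the traceless part of $\alpha$. Using the Euclidean norm of $\R^3$, set
$$
\rho=|\alpha^0|,\qquad d_{ij}=|\eta_i-\eta_j|,\qquad d=\min_{i<j}d_{ij}.
$$
Then $\rho^2$ is smooth on $M^3$ and $3\rho^2=\sum_{i<j}d_{ij}^2$.

\begin{lemma}\label{pointwise}
The following inequalities hold on $\hat U$:
$$
\rho\leq Ld_{12},\quad d_{12}^2\leq L(b_1+b_2),\quad |b_3|\leq L\rho d,\quad |\Gamma_{ij}|\leq L|\nabla\alpha^0|/d_{ij}.
$$
\end{lemma}
\begin{proof}
Let $i,j,k$ be distinct and write $\eta_i-\eta_j=(0,x,y)$. Then $b_i+b_j=x^2-y^2$, and $Q(\eta_i-\eta_j,\eta_k)=0$ means that $\lambda_kx=\mu_ky$. Since $\mu_k^2-\lambda_k^2=C-b_k$, it follows that
\be\label{side}
(\lambda_k^2+\mu_k^2)(b_i+b_j)=(C-b_k)d_{ij}^2.
\ee
For $k=3$ this gives the second inequality.

The first one is clear where $d_{12}^2>C/2$. Elsewhere $b_1+b_2\leq d_{12}^2\leq C/2$, and (\ref{side}) for $k=2$ gives $d_{13}^2\leq Lb_1\leq Ld_{12}^2$. As $d_{23}\leq d_{12}+d_{13}$, the first inequality follows.

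Next, $|b_3|=|Q(\eta_3-\eta_1,\eta_3-\eta_2)|\leq d_{13}d_{23}$. Together with the first inequality, this yields the third.

Finally, (\ref{codazzi}) gives $|\Gamma_{ij}|d_{ij}\leq|\nabla\alpha|$. Moreover $|\nabla\alpha|\leq L|\nabla\alpha^0|$, because $\mathrm{div}\,\alpha^0=\frac23d(\tr\alpha)$ by the Codazzi equations.
\end{proof}

Fix a smooth function $\chi\colon\R\to[0,1]$ equal to $1$ on $(-\infty,1]$ and to $0$ on $[4,\infty)$, and put $\chi_\delta=\chi(\rho^2/\delta^2)$.

\begin{lemma}\label{cutoff}
We have $\displaystyle\lim_{\delta\to0}\int_{\hat U}|\d_1\d_2\chi_\delta|\,dm=0$.
\end{lemma}
\begin{proof}
By (\ref{codazzi}),
$$
\d_1\d_2\chi_\delta=v_1v_2\big(\hess\chi_\delta(e_1,e_2)+\Gamma_{21}e_1(\chi_\delta)+\Gamma_{12}e_2(\chi_\delta)\big),
$$
and $v_1v_2\,dm=|b_3|^{1/2}dV$. The derivatives of $\chi_\delta$ vanish outside $S_\delta=\{\delta\leq\rho\leq2\delta\}$, and on this set
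$$
|\nabla\chi_\delta|\leq L\frac{|\nabla\alpha^0|}{\delta},\qquad|\hess\chi_\delta|\leq L\Big(\frac{|\nabla\alpha^0|^2}{\delta^2}+\frac1\delta\Big).
$$
Hence Lemma \ref{pointwise} gives
\be\label{shell}
\int_{\hat U}|\d_1\d_2\chi_\delta|\,dm\leq L\int_{S_\delta\cap U}\Big(\frac d\rho\Big)^{1/2}\frac{|\nabla\alpha^0|^2}{\delta}\,dV+L\,\mathrm{vol}(S_\delta).
\ee
The last term tends to zero, since each point of $M^3$ lies outside $S_\delta$ for small $\delta$.

Where $\rho>0$, write $\nabla_X\alpha^0=\rho^{-1}X(\rho)\alpha^0+T_X$, with $T_X$ orthogonal to $\alpha^0$. Then $|\nabla\alpha^0|^2=|\nabla\rho|^2+|T|^2$. The smooth function $\rho_\delta=(\rho^2+\delta^2)^{1/2}$ satisfies
$$
\Delta\rho_\delta=\frac{\<\alpha^0,\Delta\alpha^0\>}{\rho_\delta}+\frac{|T|^2}{\rho_\delta}+\frac{\delta^2|\nabla\rho|^2}{\rho_\delta^3}
$$
where $\rho>0$, and $\Delta\rho_\delta\geq0$ where $\rho=0$. The first term on the right is bounded independently of $\delta$. Integrating over $M^3$, and using monotone convergence for the second assertion, we get
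\be\label{kato}
\int_{S_\delta}|\nabla\alpha^0|^2\,dV\leq L\delta\quad\mbox{and}\quad\int_{\{\rho>0\}}\frac{|T|^2}{\rho}\,dV<\infty.
\ee

For distinct $i,j,k$, the Codazzi equations imply
$$
(\nabla_{e_i}\alpha^0)(e_j,e_j)-(\nabla_{e_i}\alpha^0)(e_k,e_k)=(\nabla_{e_j}\alpha^0)(e_i,e_j)-(\nabla_{e_k}\alpha^0)(e_i,e_k).
$$
Since $\alpha^0$ is diagonal, this yields $|e_i(\rho)|\,d_{jk}\leq4\rho|T|$. So, for $0<\kappa<1$, we have $|\nabla\alpha^0|\leq L|T|/\kappa$ wherever $d\geq\kappa\rho$. Split the integral on the right-hand side of (\ref{shell}) into the parts where $d<\kappa\rho$ and $d\geq\kappa\rho$. By (\ref{kato}), it is at most
$$
L\kappa^{1/2}+\frac{L}{\kappa^2}\int_{S_\delta}\frac{|T|^2}{\rho}\,dV,
$$
and the last integral tends to zero with $\delta$. Since $\kappa$ is arbitrary, the lemma follows.
\end{proof}

\begin{lemma}\label{mixed}
For each $\delta>0$, the function $\d_1\d_2\log v_3$ is integrable with respect to $m$ on $\hat U\cap\{\rho\geq\delta\}$.
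\end{lemma}
\begin{proof}
In this proof the constants may depend on $\delta$. By (\ref{lame}),
$$
\d_1\d_2\log v_3=v_1v_2(\Gamma_{21}\Gamma_{13}+\Gamma_{12}\Gamma_{23}-\Gamma_{13}\Gamma_{23}).
$$
By Lemma \ref{pointwise}, $\Gamma_{12}$ and $\Gamma_{21}$ are bounded on $\{\rho\geq\delta\}$. So is $\min\{|\Gamma_{13}|,|\Gamma_{23}|\}$, because $d_{13}+d_{23}\geq d_{12}$. Hence
$$
|\d_1\d_2\log v_3|\,dm\leq L|b_3|^{1/2}(1+|\Gamma_{13}|+|\Gamma_{23}|)\,dV.
$$
Differentiating $\sigma=(v_1v_2v_3)^{-2}$ and the equality in (\ref{vs}), we obtain
$$
-\tfrac12v_1^2\,e_1(\log\sigma)=(v_1^2+v_3^2)\Gamma_{13}+(v_1^2-v_2^2)\Gamma_{12}.
$$
Thus $|\Gamma_{13}|\leq|\nabla\log\sigma|+L$ by (\ref{vs}), and the same holds for $\Gamma_{23}$. Finally, $|b_3|\leq L\min\{b_1,b_2\}$ by (\ref{vs}), and $\max\{b_1,b_2\}\geq1/L$ by Lemma \ref{pointwise}. So $b_3^2\leq L\sigma$, and
$$
|\d_1\d_2\log v_3|\,dm\leq L(1+\sigma^{-3/4}|\nabla\sigma|)\,dV.
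$$
Now apply Lemma \ref{roots}.
\end{proof}

\begin{proposition}\label{squares}
Assume that $U\neq\emptyset$. Then for each $R>0$ there is a smooth map $\Psi\colon[0,R]^2\to\hat U$ with $\Psi_x=\d_1$ and $\Psi_y=\d_2$ whose boundary curve has length at most $LR$, where $L$ does not depend on $R$.
\end{proposition}
\begin{proof}
For $p\in\hat U$, let $\Psi(x,y)=\phi_2^y\phi_1^xp$ wherever this is defined. For a measurable function $G\geq0$ on $\hat U$, let $I(G,p)$ be the integral of $G\circ\Psi$ over the part of $[0,R]^2$ where $\Psi$ is defined. Since the flows preserve $m$,
$$
\int_{\hat U}I(G,p)\,dm(p)\leq R^2\int_{\hat U}G\,dm.
$$
Let $\delta$ run through the numbers $1/k$, $k\in\mathbb{N}$. By Proposition \ref{lines}, Lemmas \ref{cutoff} and \ref{mixed} and Fatou's lemma, almost every $p$ has the following properties:
\begin{itemize}
\item[$(a)$] the integral curves of $\d_1$ and $\d_2$ through $p$ are complete;
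\item[$(b)$] $\liminf_{\delta\to0}I(|\d_1\d_2\chi_\delta|,p)=0$;
\item[$(c)$] $I(\mathbf{1}_{\{\rho\geq\delta\}}|\d_1\d_2\log v_3|,p)<\infty$ for every $\delta$.
\end{itemize}

We claim that for such a point $\Psi$ is defined on all of $[0,R]^2$. Let $y_0>0$ be the supremum of the $y\leq R$ such that it is defined on $[0,R]\times[0,y]$, and let $W=[0,R]\times[0,y_0)$. On $W$ we have $\Psi_x=\d_1$ and $\Psi_y=\d_2$, because the two vector fields commute. So, for any smooth function $F$ on $\hat U$ and $(x,y)\in W$,
\be\label{goursat}
F(\Psi(x,y))=F(\phi_1^xp)+F(\phi_2^yp)-F(p)+\int_0^x\!\!\int_0^y(\d_1\d_2F)\circ\Psi.
\ee
By $(a)$, the points $\phi_1^xp$ and $\phi_2^yp$, $0\leq x,y\leq R$, form a compact subset of $\hat U$, on which $\rho>0$. By $(b)$, we may choose $\delta$ so that $\chi_\delta$ vanishes on this subset and $I(|\d_1\d_2\chi_\delta|,p)<1$. Then (\ref{goursat}) gives $\chi_\delta<1$, hence $\rho>\delta$, on $\Psi(W)$. Now $(c)$ and (\ref{goursat}) for $F=\log v_3$ show that $v_3$ is bounded on $\Psi(W)$. By (\ref{vs}), $\sigma$ is bounded away from zero there. Thus $\Psi(W)$ is relatively compact in $\hat U$, and $\Psi$ extends beyond $y=y_0$. This proves the claim.

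The four sides of $\Psi$ are integral curves of $\d_1$ or $\d_2$ of duration $R$, starting at $p$, $\phi_1^Rp$ or $\phi_2^Rp$. The integral with respect to $p$ of their total length is therefore at most $2R\int(v_1+v_2)\,dm$, and $\int(v_1+v_2)\,dm<\infty$ by (\ref{vdm}). Since $m(\hat U)>0$, some $p$ satisfying $(a)$--$(c)$ gives a boundary of length at most $LR$.
\end{proof}

\section{Proofs of Theorem \ref{main} and Corollary \ref{lorentz}}

We first record a fact about hypersurfaces with a multiple principal curvature. It depends on the theorem of Joris \cite{jo}: a real function on a manifold is smooth if its square and its cube are smooth.

\begin{lemma}\label{channel}
Assume that the shape operator $A$ of $f\colon M^3\to\Q_s^4(c)$ has at each point an eigenvalue $\lambda$ of multiplicity at least two. Then $\lambda$ is smooth,
\be\label{wedge}
X(\lambda)(A-\lambda I)Y=Y(\lambda)(A-\lambda I)X\quad\mbox{for all }X,Y\in TM,
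\ee
and $M^3$ is conformally flat.
\end{lemma}
\begin{proof}
Let $\kappa=\tr A-3\lambda$. The traceless part $A^0$ of $A$ satisfies $\tr(A^0)^2=\frac23\kappa^2$ and $\tr(A^0)^3=\frac29\kappa^3$. Hence $\kappa$ is smooth, and so is $\lambda$. Equation (\ref{wedge}) is trivial where $\kappa=0$. Elsewhere it holds because, by the Codazzi equation, $\lambda$ is constant along its two-dimensional eigendistribution. The Schouten tensor of $M^3$ is $\frac12(c-\epsilon\lambda^2)I+\epsilon\lambda A$, and it is a Codazzi tensor by (\ref{wedge}).
\end{proof}

Notice also that each model $\Q_1^4(c)$ fibers over $\R^3$, $\Sf^3$ or $\Hy^3$ with time-like fibers. The projection restricts to a local diffeomorphism on any space-like hypersurface, and to a covering map if the hypersurface is compact. Hence a compact $M^3$ with an isometric immersion into $\Q_1^4(c)$ is diffeomorphic to $\Sf^3$.\vspace{2ex}

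\noindent\emph{Proof of Theorem \ref{main}:} The hypothesis on $\pi_1(M^3)$ passes to finite covers. By Lemmas \ref{algebra} and \ref{channel}, it suffices to show that $U=\emptyset$. Suppose otherwise.

By Proposition \ref{lines}, there is a complete integral curve of $\d_1$. By Proposition \ref{expand}, its lift to $\tilde M$ is unbounded. Hence $\pi_1(M^3)$ is infinite, and so both space forms are Riemannian. Interchanging $f$ and $\tilde f$ if necessary, we assume that $C>0$.

By the geometrization theorem, the prime factors of a compact orientable three-manifold whose fundamental group does not contain $\Z^2$ are spherical, hyperbolic or $\Sf^1\times\Sf^2$; see \cite{afw}. Thus $\pi_1(M^3)$ is word hyperbolic, and there is $\tau>0$ such that all geodesic triangles in $\tilde M$ are $\tau$-slim.

For large $R$, take the map $\Psi$ given by Proposition \ref{squares}, project it to $M^3$ and lift it to $\tilde M$. Any two points of the square are joined by a segment, which $\Psi$ sends to an integral curve of a constant combination of $\d_1$ and $\d_2$. So, by Proposition \ref{expand}, the lifted boundary is a quadrilateral of length at most $LR$ in which any two opposite sides are at distance at least $R/L$.

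Replace each side by a minimizing geodesic with the same endpoints. By Proposition III.H.1.6 in \cite{bh}, every point of this geodesic lies within $\tau\log_2(LR)+1$ of the original side. Each side of the geodesic quadrilateral lies in the $2\tau$-neighborhood of the other three. Hence, by connectedness, it either comes within $2\tau$ of the opposite side, or has a point within $2\tau$ of both adjacent sides. In both cases two opposite geodesic sides are at distance at most $4\tau$. Therefore
$$
R/L\leq4\tau+2\tau\log_2(LR)+2,
$$
which is false for large $R$.\qed\vspace{2ex}

\noindent\emph{Proof of Corollary \ref{lorentz}:} We have seen that $M^3$ is diffeomorphic to $\Sf^3$, so Theorem \ref{main} applies. If $s=0$, $\tilde s=1$ and $c>\tilde c$, then $Q$ is positive definite. In this case $U=M^3$, a contradiction.\qed

\section{Proofs of Theorems \ref{embedded} and \ref{class}}

In this section and the next, when both space forms are Riemannian and $C>0$, we use the Gauss equations in the form
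\be\label{products}
\mu_i\mu_j=C+\lambda_i\lambda_j,\qquad i\neq j.
\ee
As observed in \cite{ct}, they imply that for distinct $i,j,k$,
\be\label{zero}
\mu_k=0\;\Rightarrow\;\lambda_i=\lambda_j\qquad\mbox{and}\qquad\lambda_k=0\;\Rightarrow\;\mu_i=\mu_j.
\ee

\noindent\emph{Proof of Theorem \ref{embedded}:} At each point, two of the principal curvatures $\mu_i$ are nonzero and have the same sign. This is obvious if none of them vanishes. If $\mu_k=0$, then $\mu_i\mu_j=C+\lambda_i^2>0$ by (\ref{products}) and (\ref{zero}).

Central projection maps $\Hy^4$, or an open hemisphere, onto an open subset of $\R^4$, and it multiplies the second fundamental form of a hypersurface by a positive function. So we may regard $M^3$ as the boundary of a compact domain $\Omega\subset\R^4$, with the same signs of the principal curvatures. We compute them with respect to the inner normal. The set where two of them are positive and the set where two are negative are open, disjoint and cover $M^3$. The first one contains the minimum points of any height function, hence it is all of $M^3$.

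We conclude with a standard argument; compare \cite{gr}. Choose a height function on $\Omega$ that restricts to a Morse function on $M^3$. Its sublevel sets in $\Omega$ change only at those critical points of the restriction where the gradient is the inner normal. At such a point a handle is attached, whose index is the number of negative principal curvatures, and thus at most one. So $\Omega$ is an orientable handlebody with handles of index $0$ and $1$ only, and its boundary is $\Sf^3$ or a connected sum of copies of $\Sf^1\times\Sf^2$. In particular $\pi_1(M^3)$ is free, and Theorem \ref{main} applies.\qed\vspace{2ex}

\noindent\emph{Proof of Theorem \ref{class}:} Clearly $(ii)$ implies $(i)$. If $(i)$ holds, then Theorem \ref{main} gives $(iii)$. Moreover, let $\mu$ be the eigenvalue of $\tilde A$ on the common eigenspace. By (\ref{products}), we have $\mu^2=C+\lambda^2>0$ and $\mu\tilde A=CI+\lambda A$. Since $\mu$ is continuous by Lemma \ref{channel}, formula (\ref{formula}) holds with a constant sign. This proves uniqueness.

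Now assume $(iii)$, and let $\tilde c<c$. By Lemma \ref{channel}, the function $\mu=\sqrt{C+\lambda^2}$ and the tensor $\tilde A=\mu^{-1}(CI+\lambda A)$ are smooth. The eigenvalues of $\tilde A$ satisfy (\ref{products}), so the Gauss equation for an immersion into $\Q^4(\tilde c)$ holds. Since $d(\lambda/\mu)=C\mu^{-3}d\lambda$ and $d(C/\mu)=-C\lambda\mu^{-3}d\lambda$, we have
$$
(\nabla_X\tilde A)Y-(\nabla_Y\tilde A)X=\frac{C}{\mu^3}\big(X(\lambda)(A-\lambda I)Y-Y(\lambda)(A-\lambda I)X\big),
$$
which vanishes by (\ref{wedge}). The fundamental theorem of hypersurfaces yields $(ii)$.\qed

\section{Proof of Theorem \ref{distinct}}

By Corollary \ref{lorentz}, we may assume that both space forms are Riemannian and that $C>0$. As before, we order the frames so that $b_3<0$. Let $\Delta_0=\d_1^2+\d_2^2+\d_3^2$.

\begin{lemma}\label{critical}
Let $p\in\hat U$ be a point where $h_{13}=h_{23}=0$. If $p$ is a critical point of $\lambda_3$, then $C\Delta_0\lambda_3=\tilde c\lambda_3$ at $p$. If it is a critical point of $\mu_3$, then $C\Delta_0\mu_3=c\mu_3$ at $p$.
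\end{lemma}
\begin{proof}
The basis $\xi_1,\xi_2,\xi_3$ is orthonormal for $Q$, with $Q(\xi_3,\xi_3)=-1$. So the first equation in (\ref{lame}) implies that $\d_3\xi_3=h_{31}\xi_1+h_{32}\xi_2$. Using (\ref{lame}) again, at $p$ and modulo $\xi_3$ we have
$$
\Delta_0\xi_3\equiv\sum_{j=1}^2(\d_jh_{j3}+\d_3h_{3j})\xi_j=-\sum_{j=1}^2K(\xi_3,\xi_j)\xi_j\equiv-\mathsf{K}\xi_3,
$$
where $\mathsf K=\mathrm{diag}(c/C,1,0)$ is the endomorphism with $K(x,y)=Q(\mathsf Kx,y)$. Since $\xi_3=(v_3,v_3\lambda_3,v_3\mu_3)$, there is a number $\kappa$ such that, at $p$,
$$
\Delta_0v_3=(\kappa-c/C)v_3,\qquad\Delta_0(v_3\lambda_3)=(\kappa-1)v_3\lambda_3,\qquad\Delta_0(v_3\mu_3)=\kappa v_3\mu_3.
$$
Both formulas follow, because $c-C=\tilde c$.
\end{proof}

\noindent\emph{Proof of Theorem \ref{distinct}:} Suppose that $f$ or $\tilde f$ has three distinct principal curvatures everywhere. Then $U=M^3$. A component $N$ of $\hat U$ is compact and carries three commuting independent vector fields, so it is a torus. In particular, $\pi_1(M^3)$ is infinite. Therefore $M^3$ has no immersion into $\R^4$ or $\Hy^4$ with nowhere vanishing Gauss--Kronecker curvature: the Gauss map of such an immersion, after central projection in the second case, would be a covering of $\Sf^3$. Since $\mu_3^2=C+\lambda_3^2-b_3>0$, we may assume that $\mu_3>0$ on $N$.

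Suppose first that the $\mu_i$ are everywhere distinct. By (\ref{codazzi}), $h_{13}$ and $h_{23}$ vanish at every critical point of $\mu_3$. Lemma \ref{critical}, applied at a maximum and at a minimum of $\mu_3$, gives $c=0$. But $\det A$ vanishes nowhere by (\ref{zero}), a contradiction.

Now suppose that the $\lambda_i$ are everywhere distinct. Then $\det\tilde A$ vanishes nowhere by (\ref{zero}), so $\tilde c>0$. By (\ref{codazzi}), $h_{13}$ and $h_{23}$ vanish at every critical point of $\lambda_3$. Lemma \ref{critical} gives $\max\lambda_3\leq0\leq\min\lambda_3$. Thus $\lambda_3$ vanishes identically on $N$, and hence so do $h_{13}$ and $h_{23}$. At a maximum of $\mu_3$, Lemma \ref{critical} then gives $c\leq0$, which contradicts $c>\tilde c>0$.\qed

\end{document}
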